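\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intro-thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{intro-question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Ehr}{\mathrm{Ehr}}
\newcommand{\conv}{\mathrm{conv}}

\title{Negative Todd classes of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
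\maketitle

\begin{abstract}
Motivated by Kawamata's non-vanishing conjecture, Cao and Jiang asked whether the Todd classes of a hyperk\"ahler or Calabi--Yau manifold pair nonnegatively with powers of nef divisors. Jiang later proved this for hyperk\"ahler manifolds.

We settle the Calabi--Yau case. The inequality $\td_{2k}\cdot L^{n-2k}\ge 0$ holds for all Calabi--Yau $n$-folds only in the classical cases $k\le 1$ and $2k=n$. For every other pair $(n,k)$ we construct a very ample counterexample; the first one is a fivefold with $c_4\cdot L>3c_2^2\cdot L$. The examples are toric hypersurfaces attached to free sums of reflexive polytopes. Further, we show that the Hilbert polynomial of a nef and big line bundle on a Calabi--Yau manifold can change sign arbitrarily close to~$1$. Finally, we prove that for complete intersections in products of projective spaces the inequality holds for all $k$ and all nef classes coming from the ambient space.
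\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we use reflexive polytopes to study the signs of the terms in the Riemann--Roch formula on Calabi--Yau manifolds. The subject goes back to a conjecture of Y.~Kawamata~\cite{Kaw00}, which predicts in particular that a nef and big line bundle $L$ on a projective manifold with trivial canonical class has a nonzero section. By the Kawamata--Viehweg vanishing theorem, this means that $\chi(L)>0$. Y.~Cao and C.~Jiang~\cite{CJ20} proposed to prove this inequality term by term, and C.~Jiang~\cite{Jia23} carried out this plan for hyperk\"ahler manifolds.

We work over $\C$. By a \emph{Calabi--Yau manifold} we mean a simply connected smooth projective variety $Y$ of dimension $n\ge3$ with trivial canonical bundle and $H^i(Y,\Om_Y)=0$ for $0<i<n$. Its odd Todd classes vanish, so for any line bundle $L$ we have
\begin{equation}\label{eq:RR}
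\chi(Y,L^t)=\sum_{0\le 2k\le n}\tau_k(Y,L)\,\frac{t^{n-2k}}{(n-2k)!},
\qquad
\tau_k(Y,L)=\td_{2k}(Y)\cdot L^{n-2k}.
\end{equation}
We call $\tau_k(Y,L)$ the \emph{Todd numbers} of $(Y,L)$. In the terminology of~\cite{CJ20}, the class $\td_{2k}(Y)$ is \emph{fakely effective} if $\tau_k(Y,L)\ge0$ for every nef $L$.

\begin{intro-question}[Cao--Jiang~\cite{CJ20}]
Are the Todd classes of a Calabi--Yau manifold fakely effective?
\end{intro-question}

A positive answer would imply Kawamata's conjecture for Calabi--Yau manifolds. The answer is positive for $k=0$; for $k=1$, by Miyaoka's inequality $c_2\cdot L^{n-2}\ge0$~\cite{Miy87}; and for $2k=n$, since then $\tau_k=\chi(\Om_Y)=2$. This covers everything in dimensions $3$ and $4$. Cao and Jiang also proved that $\td_4$ is fakely effective for general Calabi--Yau complete intersections in products of projective spaces.

Our goal is to answer this question for all $n$ and $k$. We proceed in three steps. First we attach to a reflexive polytope a power series that is multiplicative under free sums (Section~\ref{sec:poly}). Then we identify its coefficients with the Todd numbers of a smooth Calabi--Yau hypersurface (Section~\ref{sec:models}). Finally we find free sums for which these coefficients are negative (Section~\ref{sec:negative}). Section~\ref{sec:ci} contains a complementary positive result.

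\subsection{Negative Todd numbers}

Our main result says that the three classical cases are the only ones.

\begin{intro-thm}[Corollary~\ref{cor:main}]
Let $n\ge3$ and $0\le 2k\le n$. The class $\td_{2k}$ is fakely effective on every Calabi--Yau $n$-fold if and only if $k\le1$ or $2k=n$. In all other cases there exist a Calabi--Yau $n$-fold $Y$ and a very ample line bundle $H$ on $Y$ with $\td_{2k}(Y)\cdot H^{n-2k}<0$.
\end{intro-thm}

Two manifolds in each dimension are enough: one serves all even $k$, and the other all odd $k$ (Theorem~\ref{thm:negative}). The smallest example is a fivefold with a globally generated big line bundle $L$ such that
\[
\chi(Y,L^t)=\tfrac85\,t\,(9t^2-1)(2t^2+3).
\]

One could still hope to prove Kawamata's conjecture by showing that the polynomial~\eqref{eq:RR} is positive for all real $t\ge1$. This fails too.

\begin{intro-thm}[Theorem~\ref{thm:sine}]
There are Calabi--Yau manifolds $Y_n$ with nef and big line bundles $L_n$, and nonzero constants $\lambda_n$, such that
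\[
\lambda_n^{-1}\chi(Y_n,L_n^t)\longrightarrow\frac{\sin 2\pi t}{2\pi}
\]
uniformly on compact subsets of $\C$, as $n\to\infty$ through odd values.
\end{intro-thm}

The line bundles $L_n$ are globally generated, so our examples do not contradict Kawamata's conjecture, and we do not settle it here.

\subsection{Polyhedral construction}

The manifolds we use are Batyrev's anticanonical hypersurfaces~\cite{Bat94}. Their Hilbert polynomials count lattice points on the boundaries of dilates of a reflexive polytope $P$. We encode these counts in the \emph{Todd series} $A_P(x)$, which is multiplicative under free sums by a formula of B.~Braun~\cite{Bra06}. We then take the free sum of a fixed polytope of dimension $3$ or $4$ with a cube. In low degrees the cube contributes only the entire factor $\sinh(x/2)/(x/2)$. The poles of the fixed factor at $\pm2\pi i$ survive, and they force the signs of the coefficients to alternate.

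Bernoulli numbers are a known source of negative Ehrhart coefficients; this idea is due to R.~Stanley, see~\cite{LT19}. Reflexive polytopes with negative Ehrhart coefficients are also known, see for instance~\cite{Liu26}, and F.~Castillo, F.~Liu, B.~Nill and A.~Paffenholz~\cite{CLNP18} found a smooth one in dimension nine. Such a polytope gives a negative Todd number when it admits a crepant resolution and the negative coefficient has the right parity, although to our knowledge this connection has not been made before. Here we need to meet both conditions for every $(n,k)$, starting from the lowest possible dimension. In a related direction, P.~Belmans, S.~Galkin and S.~Mukhopadhyay~\cite{BGM22} disproved Golyshev's hypotheses on the location of zeros of Hilbert polynomials, including the Calabi--Yau version. A zero off the imaginary axis does not by itself force a negative coefficient.

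\subsection{Complete intersections}

In the setting where Cao and Jiang treated $\td_4$, negativity does not occur in any degree, at least for the natural polarizations.

\begin{intro-thm}[Theorem~\ref{thm:ci}]
Let $Y$ be a Calabi--Yau complete intersection in a product of projective spaces, and let $L$ be the restriction of a nef line bundle on the product. Then $\tau_k(Y,L)\ge0$ for all $k$.
\end{intro-thm}

\section{Todd series of reflexive polytopes}\label{sec:poly}

In this section we fix the notation for polytopes, define the Todd series, and compute it in three examples. We refer to~\cite{CLS11} for the standard facts on reflexive polytopes and toric varieties.

\subsection{Reflexive polytopes and free sums}

Let $M\simeq\Z^d$ be a lattice with dual lattice $N$. A lattice polytope $P\subset M_\R$ containing the origin in its interior is \emph{reflexive} if its polar
\[
P^\circ=\{v\in N_\R\mid \langle u,v\rangle\ge-1\text{ for all }u\in P\}
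\]
is again a lattice polytope. In this case the function $\|u\|_P=\max_{v\in P^\circ}(-\langle u,v\rangle)$ is integer-valued on $M$, and $tP=\{u\mid\|u\|_P\le t\}$. Let $\Ehr_P$ be the Ehrhart polynomial of $P$, and put
\[
b_P(t)=\Ehr_P(t)-\Ehr_P(t-1).
\]
For an integer $t\ge1$ this is the number of $u\in M$ with $\|u\|_P=t$.

The \emph{free sum} of reflexive polytopes $P\subset M_\R$ and $Q\subset M'_\R$ is
\[
P\oplus Q=\conv\bigl(P\times\{0\}\,\cup\,\{0\}\times Q\bigr).
\]
Its polar is $P^\circ\times Q^\circ$. Hence it is reflexive, and
\begin{equation}\label{eq:gauge}
\|(u,u')\|_{P\oplus Q}=\|u\|_P+\|u'\|_Q .
\end{equation}

\begin{definition}
The \emph{Todd series} of a reflexive polytope $P$ of dimension $d$ is the Taylor series at $x=0$ of the function
\[
A_P(x)=x^d\sum_{u\in M}e^{-x\|u\|_P}=x^d\Bigl(1+\sum_{t\ge1}b_P(t)\,e^{-tx}\Bigr),
\]
continued analytically from the half-plane $\operatorname{Re}x>0$.
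\end{definition}

The second part of the next lemma is Braun's formula~\cite{Bra06}, written in the variable $x$.

\begin{lemma}\label{lem:series}
Let $P$ and $Q$ be reflexive polytopes, and let $d=\dim P$.
\begin{enumerate}
\item[(i)] The function $A_P$ is holomorphic at $0$. If $A_P(x)=\sum_i a_ix^i$, then
\[
b_P(t)=\sum_{i=0}^{d-1}a_i\,\frac{t^{d-1-i}}{(d-1-i)!}.
\]
\item[(ii)] We have $A_{P\oplus Q}=A_PA_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $b_P$ has degree $d-1$. For $j\ge0$, the function
\[
\sum_{t\ge1}t^je^{-tx}=\Bigl(-\frac{d}{dx}\Bigr)^j\frac1{e^x-1}
\]
has principal part $j!\,x^{-j-1}$ at the origin. This gives (i). Part (ii) follows from~\eqref{eq:gauge}.
\end{proof}

\subsection{Resolvable polytopes}

To obtain smooth hypersurfaces we need the following condition.

\begin{definition}
A reflexive polytope $P$ is \emph{resolvable} if $P^\circ$ has a regular unimodular triangulation.
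\end{definition}

\begin{lemma}\label{lem:sum}
The free sum of two resolvable polytopes is resolvable.
\end{lemma}

\begin{proof}
This is a standard property of products, see~\cite{HPPS21}. The product of regular unimodular triangulations of $P^\circ$ and $Q^\circ$ is a regular subdivision of $P^\circ\times Q^\circ$ into products of two unimodular simplices. Every lattice triangulation of such a cell is unimodular. So it suffices to refine this subdivision to a regular triangulation.
\end{proof}

To check that a given $P$ is resolvable, it is enough to find a smooth projective fan whose maximal cones are the cones over the simplices of a triangulation of $\partial P^\circ$, with the vertices of the triangulation as primitive ray generators. Indeed, joining these simplices to the origin gives a unimodular triangulation of $P^\circ$, and a strictly convex support function of the fan shows that it is regular.

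\subsection{Three examples}\label{ssec:examples}

Put $s=e^{x/2}-e^{-x/2}$ and $c=e^{x/2}+e^{-x/2}$, so that $s'=c/2$, $c'=s/2$ and $c^2=s^2+4$. Summing and differentiating geometric series, we get
\begin{equation}\label{eq:sums}
1+2\sum_{t\ge1}e^{-tx}=\frac cs,\qquad
\sum_{t\ge1}te^{-tx}=\frac1{s^2},\qquad
\sum_{t\ge1}t^2e^{-tx}=\frac c{s^3},\qquad
\sum_{t\ge1}t^3e^{-tx}=\frac1{s^2}+\frac6{s^4}.
\end{equation}
We will also use the classical expansion
\begin{equation}\label{eq:beta}
\frac1s=\sum_{j\ge0}(-1)^j\beta_j\,x^{2j-1},\qquad
\beta_0=1,\qquad
\beta_j=\frac{2}{(2\pi)^{2j}}\sum_{r\ge1}\frac{(-1)^{r-1}}{r^{2j}}\quad(j\ge1).
\end{equation}
Thus $\beta_1=1/24$ and $\beta_2=7/5760$. Since the series for $\beta_j$ is alternating, we have
\begin{equation}\label{eq:betabounds}
\frac{15}{8}<(2\pi)^{2j}\beta_j<2\quad(j\ge2),
\qquad\qquad
\lim_{j\to\infty}(2\pi)^{2j}\beta_j=2 .
\end{equation}

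\begin{example}\label{ex:cube}
The cube $C_m=[-1,1]^m$ is resolvable, using the fan of $(\PP^1)^m$. Its Ehrhart polynomial is $(2t+1)^m$, so
\[
x^{-m}A_{C_m}(x)=(1-e^{-x})\sum_{t\ge0}(2t+1)^me^{-tx}=2^m\,s\,\Bigl(-\frac d{dx}\Bigr)^m\frac1s .
\]
By~\eqref{eq:beta}, this means that
\begin{equation}\label{eq:cube}
A_{C_m}(x)=2^m m!\cdot\frac sx\cdot\Bigl(1+\sum_{j\ge1}(-1)^{m+j}\binom{2j-1}{m}\beta_j\,x^{2j}\Bigr).
\end{equation}
Note that only the terms with $2j>m$ contribute to the last sum.
\end{example}

\begin{example}\label{ex:Q3}
Let
\[
Q_3=\{u\in\R^3\mid u_1\ge-1,\ \ u_2\ge-1,\ \ u_3\le1,\ \ u_1+u_2\le1+3u_3\}.
\]
This is a lattice tetrahedron with vertices $(-1,-1,-1)$, $(-1,-1,1)$, $(5,-1,1)$ and $(-1,5,1)$. Its polar has vertices $e_1$, $e_2$, $e_0=-e_1-e_2+3e_3$ and $-e_3$. The point $e_3$ is the barycenter of the facet $\conv(e_0,e_1,e_2)$. Subdividing this facet at $e_3$ gives the fan of the projective bundle $\PP(\Om\oplus\Om(3))$ over $\PP^2$, so $Q_3$ is resolvable.

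For $0\le j\le 2t$, the slice of $tQ_3$ at height $u_3=j-t$ is a standard triangle dilated by $3j$. Hence $\Ehr_{Q_3}(t)=\sum_{j=0}^{2t}\binom{3j+2}{2}$, and
\[
b_{Q_3}(t)=\binom{6t+2}{2}+\binom{6t-1}{2}=36t^2+2.
\]
By~\eqref{eq:sums},
\[
A_{Q_3}(x)=x^3\Bigl(\frac cs+\frac{36c}{s^3}\Bigr).
\]
\end{example}

\begin{example}\label{ex:Q4}
Let $Q_4=\{u\in\R^4\mid u_i\ge-1,\ \sum u_i\le1\}$. It is resolvable, using the fan of $\PP^4$. We have
\[
b_{Q_4}(t)=\binom{5t+4}{4}-\binom{5t-1}{4}=\frac{625t^3+125t}{6},
\qquad
A_{Q_4}(x)=x^4\Bigl(1+\frac{125}{s^2}+\frac{625}{s^4}\Bigr).
\]
\end{example}

\section{Polyhedral models for Todd numbers}\label{sec:models}

In this section we realize the coefficients of the Todd series as Todd numbers. The construction is Batyrev's~\cite{Bat94}, and the computation of the fundamental group follows Batyrev and Kreuzer~\cite{BK06}. We give the proofs, since smoothness and simple connectedness are both part of our claims.

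\subsection{The hypersurface of a resolvable polytope}

Let $P$ be a resolvable polytope of dimension $d\ge4$, and fix a regular unimodular triangulation of $P^\circ$. Let $\Sigma$ be the fan of cones over the simplices contained in $\partial P^\circ$. Its ray generators are exactly the lattice points of $\partial P^\circ$. Denote by $X$ the corresponding toric variety and by $T\subset X$ its torus.

\begin{lemma}\label{lem:ambient}
The variety $X$ is smooth and projective. The divisor $-K_X$ is globally generated, and its polytope is $P$.
\end{lemma}

\begin{proof}
The facets of $P^\circ$ lie at lattice distance one from the origin and are triangulated by unimodular simplices. So $\Sigma$ is smooth.

Let $\varphi$ be the function that is linear on the cones of $\Sigma$ and equals $1$ on all ray generators. It is the gauge function of $P^\circ$, hence convex. This proves the second assertion.

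Now let $\psi$ be the function that is linear on the cones of $\Sigma$ and whose values on the ray generators are heights inducing the triangulation. It is strictly convex across each wall inside the cone over a facet of $P^\circ$, where $\varphi$ is linear. Across all other walls $\varphi$ is strictly convex. So $\psi+\Lambda\varphi$ is strictly convex for large $\Lambda$, and $X$ is projective.
\end{proof}

Let $Y_P\in|-K_X|$ be a general member, and let $L_P$ be the restriction of $\Om_X(-K_X)$ to $Y_P$.

\begin{proposition}\label{prop:model}
The variety $Y_P$ is smooth and connected of dimension $n=d-1$. It has trivial canonical bundle, and $H^i(Y_P,\Om)=0$ for $0<i<n$. The line bundle $L_P$ is globally generated and big, and
\[
\td_{2k}(Y_P)\cdot L_P^{\,n-2k}=[x^{2k}]\,A_P(x)\qquad\text{for }0\le2k\le n .
\]
\end{proposition}

\begin{proof}
Smoothness follows from Bertini's theorem, and the canonical bundle is trivial by adjunction. We have $H^i(X,\Om_X)=0$ for $i>0$, so $H^i(X,K_X)=0$ for $i<d$. The sequence
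\begin{equation}\label{eq:ses}
0\to\Om_X(K_X)\to\Om_X\to\Om_{Y_P}\to0
\end{equation}
now gives connectedness and the required vanishing. The bundle $L_P$ is big because $L_P^n=(-K_X)^d=d!\,\mathrm{vol}(P)>0$.

By Demazure vanishing, $\chi(X,-tK_X)=\Ehr_P(t)$ for $t\ge0$. Twisting~\eqref{eq:ses} by $-tK_X$, we obtain $\chi(Y_P,L_P^t)=b_P(t)$. It remains to compare~\eqref{eq:RR} with Lemma~\ref{lem:series}(i).
\end{proof}

\subsection{The fundamental group}

We use the following form of the Lefschetz theorem~\cite[Part~II, Section~1.2]{GM88}. If $U$ is a smooth connected variety of dimension $d$, the morphism $f\colon U\to\PP^r$ has finite fibers, and $H$ is a general hyperplane, then $\pi_i(f^{-1}(H))\to\pi_i(U)$ is an isomorphism for $i<d-1$.

\begin{proposition}\label{prop:pi1}
Let $Q$ be a resolvable polytope of dimension at least $2$, let $m\ge2$, and let $P=Q\oplus C_m$. Then $Y_P$ is simply connected, and hence is a Calabi--Yau manifold.
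\end{proposition}

\begin{proof}
The polytope $P$ is resolvable by Lemma~\ref{lem:sum}. Write $Y=Y_P$. Since $P$ is full-dimensional, its lattice points define a morphism $T\to\PP^r$ with finite fibers. So $\pi_1(Y\cap T)=\pi_1(T)=N$, and this group surjects onto $\pi_1(Y)$.

Let $v$ be a lattice point lying on at least two facets of $P^\circ$, and let $D_v\subset X$ be the corresponding toric divisor. The polytope of $-K_X|_{D_v}$ is the face of $P$ on which $v$ equals $-1$. This face has at least two vertices, so the restricted line bundle is nontrivial and $Y$ meets $D_v$. By Bertini's theorem $Y$ is transversal to all torus orbits. Hence it meets the open orbit of $D_v$, and does so transversally. A character $u\in M$ vanishes along this intersection to order $\langle u,v\rangle$, so a small loop around it in $Y\cap T$ has class $v\in N$. This loop is contractible in $Y$.

It remains to show that such points $v$ generate $N$. We have $P^\circ=Q^\circ\times\conv(\pm e_1,\dots,\pm e_m)$. Since $m\ge2$, each point $(0,e_i)$ lies on at least two facets. So does $(v',e_1)$ for every lattice point $v'\in\partial Q^\circ$. The points $v'$ generate the lattice of $Q^\circ$, because they are the ray generators of a smooth complete fan. Hence the points $(0,e_i)$ and $(v',e_1)$ generate $N$.
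\end{proof}

\section{Negative Todd numbers}\label{sec:negative}

We now apply the previous section to the polytopes of Subsection~\ref{ssec:examples}. Denote by $(Y_n,L_n)$, for $n\ge5$, the Calabi--Yau $n$-fold with a line bundle attached to $Q_3\oplus C_{n-2}$. Similarly, denote by $(Y_n',L_n')$, for $n\ge7$, the pair attached to $Q_4\oplus C_{n-3}$.

\subsection{A formula for the Todd numbers}

Define the numbers $g_k$ and $g_k'$ by
\[
\frac sx\,A_{Q_3}(x)=\sum_{k\ge0}g_kx^{2k},\qquad
\frac sx\,A_{Q_4}(x)=\sum_{k\ge0}g'_kx^{2k}.
\]

\begin{lemma}\label{lem:g}
We have $g_0=72$ and $g_0'=625$. Moreover,
\begin{align*}
g_k&=\frac{8}{4^k(2k-2)!}-(-1)^k\,72\,(2k-1)\beta_k &&(k\ge1),\\
g'_k&=\frac{16}{4^k(2k-3)!}+(-1)^k\Bigl(\frac{625}2(2k-1)(2k-2)\beta_k-\frac{375}8\beta_{k-1}\Bigr) &&(k\ge2).
\end{align*}
\end{lemma}

\begin{proof}
Direct differentiation gives $(1/s)'=-c/(2s^2)$ and $(1/s)''=2/s^3+1/(4s)$. Thus Examples~\ref{ex:Q3} and~\ref{ex:Q4} yield
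\[
\frac sx\,A_{Q_3}=x^2\Bigl(c-72\,\Bigl(\frac1s\Bigr)'\,\Bigr),\qquad
\frac sx\,A_{Q_4}=x^3\Bigl(s+\frac{375}{8}\cdot\frac1s+\frac{625}{2}\Bigl(\frac1s\Bigr)''\,\Bigr).
\]
Now use~\eqref{eq:beta} and the Taylor series of $c$ and $s$.
\end{proof}

\begin{proposition}\label{prop:formula}
For $1\le k<n/2$ we have
\begin{align}
\frac{\tau_k(Y_n,L_n)}{2^mm!}&=g_k+72\,(-1)^{m+k}\binom{2k-1}{m}\beta_k, &&m=n-2,\label{eq:tau}\\
\frac{\tau_k(Y'_n,L'_n)}{2^mm!}&=g'_k+625\,(-1)^{m+k}\binom{2k-1}{m}\beta_k, &&m=n-3.\label{eq:tau'}
\end{align}
Also, $\tau_0(Y_n,L_n)=2^mm!\,g_0$ with $m=n-2$.
\end{proposition}

\begin{proof}
Combine Proposition~\ref{prop:model}, Lemma~\ref{lem:series}(ii) and formula~\eqref{eq:cube}. In both cases $m\ge2k-2$, so the terms of the sum in~\eqref{eq:cube} with $j<k$ vanish.
\end{proof}

\subsection{The signs}

\begin{theorem}\label{thm:negative}
Let $4\le2k<n$. If $k$ is even, then $\tau_k(Y_n,L_n)<0$. If $k$ is odd, then $\tau_k(Y'_n,L'_n)<0$.
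\end{theorem}

\begin{proof}
Let $k$ be even. In~\eqref{eq:tau} we have $m\ge2k-1$. The second summand is zero unless $m=2k-1$, and then it is negative. So it is enough to show that $g_k<0$. By Lemma~\ref{lem:g} and~\eqref{eq:betabounds},
\[
g_k<\frac{8}{4^k(2k-2)!}-\frac{135\,(2k-1)}{4^k\pi^{2k}}
=\frac{8(2k-1)}{4^k\pi^{2k}}\Bigl(\frac{\pi^{2k}}{(2k-1)!}-\frac{135}{8}\Bigr).
\]
The sequence $\pi^{2k}/(2k-1)!$ decreases for $k\ge2$, and $\pi^4/6<16.3<135/8$. Hence $g_k<0$.

Now let $k\ge3$ be odd. The second summand in~\eqref{eq:tau'} is negative for $m=2k-2$, equals $625\beta_k$ for $m=2k-1$, and vanishes for $m\ge2k$. By~\eqref{eq:betabounds} we have $\beta_{k-1}<\frac{16}{15}\cdot4\pi^2\beta_k<43\beta_k$. Further, $\frac{625}{2}(2k-1)(2k-2)\ge6250$ and $\frac{375}8<47$. So the right-hand side of~\eqref{eq:tau'} is less than
\[
\frac{16}{4^k(2k-3)!}-(6250-47\cdot43-625)\,\beta_k
<\frac{16}{4^k(2k-3)!}-3600\,\beta_k
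<\frac{16}{4^k\pi^{2k}}\Bigl(\frac{\pi^{2k}}{(2k-3)!}-421\Bigr).
\]
The sequence $\pi^{2k}/(2k-3)!$ decreases for $k\ge3$, and $\pi^6/6<161$. This finishes the proof.
\end{proof}

As a consequence, we obtain the answer to the question of Cao and Jiang.

\begin{corollary}\label{cor:main}
Let $n\ge3$ and $0\le 2k\le n$. The class $\td_{2k}$ is fakely effective on every Calabi--Yau $n$-fold if and only if $k\le1$ or $2k=n$. In all other cases there exist a Calabi--Yau $n$-fold $Y$ and a very ample line bundle $H$ on $Y$ with $\td_{2k}(Y)\cdot H^{n-2k}<0$.
\end{corollary}

\begin{proof}
For nef $L$ we have $\tau_0=L^n\ge0$, and $\tau_1=\frac1{12}c_2\cdot L^{n-2}\ge0$ by~\cite{Miy87}. If $2k=n$, then $\tau_k=\chi(\Om_Y)=2$.

In the remaining cases take $(Y,L)$ from Theorem~\ref{thm:negative}, and let $A$ be a very ample line bundle on $Y$. Since $L$ is globally generated, $H=L^r\otimes A$ is very ample for all $r\ge0$. As $r\to\infty$ we have $r^{2k-n}\tau_k(Y,H)\to\tau_k(Y,L)<0$.
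\end{proof}

\subsection{Real zeros of Hilbert polynomials}

The alternation of signs in Lemma~\ref{lem:g} also determines the shape of the Hilbert polynomial of $L_n$ in high dimension.

\begin{theorem}\label{thm:sine}
Let $n=2K+1$ and $m=n-2$, and put $\lambda_n=(-1)^{K+1}\,2^mm!\cdot144K\beta_K$. Then, as $K\to\infty$,
\[
\lambda_n^{-1}\chi(Y_n,L_n^t)\longrightarrow\frac{\sin2\pi t}{2\pi}
\]
uniformly on compact subsets of $\C$. In particular, for any $a\in\frac12\Z$ and $\varepsilon>0$, the Hilbert polynomial of $L_n$ changes sign on the interval $(a-\varepsilon,a+\varepsilon)$ for all sufficiently large odd $n$.
\end{theorem}

\begin{proof}
Write $\tau_k=\tau_k(Y_n,L_n)$. By~\eqref{eq:RR},
\[
\lambda_n^{-1}\chi(Y_n,L_n^t)=\sum_{j=0}^{K}\frac{\tau_{K-j}}{\lambda_n}\cdot\frac{t^{2j+1}}{(2j+1)!}.
\]
By Proposition~\ref{prop:formula}, the number $\tau_k/(2^mm!)$ equals $g_k$ for $k<K$, and differs from $g_K$ by $\pm72\beta_K$ for $k=K$. Lemma~\ref{lem:g} and~\eqref{eq:betabounds} show that
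\[
g_k\sim(-1)^{k+1}\,288\,k\,(2\pi)^{-2k}\qquad\text{as }k\to\infty,
\]
while $\lambda_n/(2^mm!)\sim(-1)^{K+1}\,288\,K\,(2\pi)^{-2K}$. Hence $\tau_{K-j}/\lambda_n\to(-1)^j(2\pi)^{2j}$ for each fixed $j$.

The same asymptotics give $|g_k|\le B(k+1)(2\pi)^{-2k}$ for all $k\ge0$, with an absolute constant $B$. So $|\tau_{K-j}/\lambda_n|\le B'(2\pi)^{2j}$, where $B'$ is independent of $j$ and $K$. The convergence now follows by dominated convergence. The last assertion holds because $\sin2\pi t$ changes sign at every point of $\frac12\Z$.
\end{proof}

\subsection{Example: the fivefold $Y_5$}

Let us work out the smallest case, $P=Q_3\oplus[-1,1]^3$. Here $2^mm!=48$, and Lemma~\ref{lem:g} gives $g_0=72$, $g_1=5$ and $g_2=-\frac1{80}$. Therefore
\[
\tau_0=3456,\qquad\tau_1=240,\qquad
\tau_2=48\Bigl(-\frac1{80}-72\cdot\frac7{5760}\Bigr)=-\frac{24}5 ,
\]
and
\[
\chi(Y_5,L_5^t)=\frac{144}5\,t^5+40\,t^3-\frac{24}5\,t=\frac85\,t\,(9t^2-1)(2t^2+3).
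\]
Since $\td_4=(3c_2^2-c_4)/720$ when $c_1=0$, we get $(c_4-3c_2^2)\cdot L_5=3456>0$.

The same polynomial can be found by counting lattice points. At $t=1,2,3$ the values of $b_{Q_3}$ are $38,146,326$, and those of $b_{C_3}$ are $26,98,218$. By~\eqref{eq:gauge},
\begin{align*}
b_P(1)&=38+26=64,\\
b_P(2)&=146+38\cdot26+98=1232,\\
b_P(3)&=326+146\cdot26+38\cdot98+218=8064 .
\end{align*}
These three values determine an odd polynomial of degree five, and they agree with the formula above.

\section{Complete intersections in products of projective spaces}\label{sec:ci}

In this section we prove the positive result stated in the introduction. The idea is to write the multigraded Hilbert series as a polynomial with nonnegative coefficients in the functions $(1+z_i)/(1-z_i)$.

The following lemma concerns the boundary polynomials of cross-polytopes. It is well known, and it also follows from the location of their zeros, see~\cite{BCKV00}. We include a direct proof.

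\begin{lemma}\label{lem:cross}
For every $m\ge0$ there is a polynomial $p_m$ with nonnegative coefficients such that
\[
p_m(t)=[z^t]\Bigl(\frac{1+z}{1-z}\Bigr)^m\qquad\text{for all integers }t\ge1 .
\]
\end{lemma}

\begin{proof}
Take $p_0=0$, and let $m,t\ge1$. Put $w=(1+z)/(1-z)=1+2z/(1-z)$. Then
\[
t\,[z^t]w^m=\sum_{j\ge1}j\,2^j\binom mj\binom tj ,
\]
which is symmetric in $m$ and $t$. Hence
\[
[z^t]w^m=\frac mt\,[z^m]w^t=\frac mt\,[z^m]\exp\Bigl(2t\Bigl(z+\frac{z^3}3+\frac{z^5}5+\cdots\Bigr)\Bigr).
\]
The right-hand side is a polynomial in $t$ with nonnegative coefficients.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $Y\subset\PP^{n_1}\times\dots\times\PP^{n_r}$ be a Calabi--Yau complete intersection of hypersurfaces whose multidegrees $d_1,\dots,d_l\in\Z_{\ge0}^r$ add up to $(n_1+1,\dots,n_r+1)$. Then the polynomial $\chi(Y,\Om_Y(t_1,\dots,t_r))$ has nonnegative coefficients. In particular, $\tau_k(Y,L)\ge0$ for all $k$ whenever $L$ is the restriction of a nef line bundle on the product.
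\end{theorem}

\begin{proof}
By the Koszul resolution, when all $t_i$ are large, $\chi(Y,\Om_Y(t_1,\dots,t_r))$ is the coefficient of $z_1^{t_1}\cdots z_r^{t_r}$ in
\[
\Psi=\frac{\prod_j(1-z^{d_j})}{\prod_i(1-z_i)^{n_i+1}}=\prod_{j=1}^l\frac{1-z^{d_j}}{\prod_i(1-z_i)^{d_{ji}}}.
\]
Put $w_i=(1+z_i)/(1-z_i)$, so that $1/(1-z_i)=(w_i+1)/2$ and $z_i/(1-z_i)=(w_i-1)/2$. The $j$-th factor of $\Psi$ becomes
\[
2^{-(d_{j1}+\dots+d_{jr})}\Bigl(\prod_i(w_i+1)^{d_{ji}}-\prod_i(w_i-1)^{d_{ji}}\Bigr),
\]
which is a polynomial in the $w_i$ with nonnegative coefficients. So $\Psi=\sum_m\gamma_m\,w_1^{m_1}\cdots w_r^{m_r}$ with all $\gamma_m\ge0$. By Lemma~\ref{lem:cross},
\[
\chi(Y,\Om_Y(t_1,\dots,t_r))=\sum_m\gamma_m\,p_{m_1}(t_1)\cdots p_{m_r}(t_r)
\]
for large $t_i$, and hence as polynomials. This proves the first assertion. A nef line bundle on the product has the form $\Om(a_1,\dots,a_r)$ with $a_i\ge0$. Substituting $t_i=a_it$ and comparing with~\eqref{eq:RR} gives the second assertion.
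\end{proof}

\end{document}
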